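\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Da}{\mathcal{D}_\alpha}
\newcommand{\Pn}{\mathcal{P}_n}

\begin{document}
\title[Quasi-everywhere convergence of o.p.a.]{Quasi-everywhere convergence of \\ optimal polynomial approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any non-zero function in the Dirichlet-type space $\mathcal D_\alpha$, $0<\alpha\le 1$, and let $Q_n$ be the optimal polynomial approximants of $1/f$. We prove that $Q_nf$ converges on the unit circle outside a set of capacity zero. In particular, $Q_n\to 1/f$ quasi-everywhere when $f$ is cyclic. This is a non-linear counterpart of the theorems of Beurling and Salem--Zygmund on Fourier series. The result is sharp: divergence can occur on any closed set of capacity zero, even if $f$ has an absolutely convergent Taylor series and no zeros in the closed disc. The method also gives quasi-everywhere Szeg\H{o} asymptotics for orthogonal polynomials whose Verblunsky coefficients satisfy $\sum n^\beta|c_n|^2<\infty$.
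\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Dirichlet-type space $\Da$ is the Hilbert space of holomorphic functions $a(z)=\sum a_kz^k$ on the unit disc $\D$ with
$$
\|a\|^2=\sum_{k=0}^\infty (k+1)^\alpha|a_k|^2<\infty .
$$
For $\alpha=0$ this is the Hardy space $H^2$, and for $\alpha=1$ it is the Dirichlet space. Let $\Pn$ be the space of polynomials of degree at most $n$. If $f\in\Da$ is non-zero, the \emph{optimal polynomial approximant} (o.p.a.) of $1/f$ of order $n$ is the polynomial $Q_n\in\Pn$ for which $\|Q_nf-1\|$ is least, see \cite{BCLSS}. The functions $Q_nf$ converge in norm to the projection of $1$ onto $[f]$, the closure of the polynomial multiples of $f$. The limit is $1$ exactly when $f$ is \emph{cyclic}, that is, when $[f]=\Da$. In that case $Q_n\to 1/f$ inside the disc.

Much less is known on the unit circle $\T$. B\'en\'eteau, Manolaki and Seco \cite{BMS} proved convergence away from the zeros of $f$ when $f$ is a polynomial with simple zeros, none of them in $\D$. In the other direction, B\'en\'eteau, Ivrii, Manolaki and Seco \cite{BIMS} showed that o.p.a.\ can be universal, and hence divergent, on any closed set of measure zero in the case of $H^2$, and on any closed set of logarithmic capacity zero in the case of the Dirichlet space. The survey \cite{BC} asks how regular $f$ must be for convergence to hold.

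The linear model for this question is classical. The Taylor series of a function in $\Da$, $0<\alpha\le1$, converges on $\T$ outside a set of capacity zero, by theorems of Beurling \cite{Beurling} and Salem and Zygmund \cite{SZ}. For $\alpha=0$ it converges almost everywhere, by Carleson's theorem. The non-linear problem can behave differently. In $H^2$, the o.p.a.\ are multiples of the reversed orthogonal polynomials of the weight $|f|^2$, see \cite{BKLSS}. The almost everywhere convergence of reversed orthogonal polynomials for all measures of the Szeg\H{o} class is the strong form of the non-linear Carleson conjecture, and Denisov \cite{Den1,Den2} has recently disproved it.

We show that the classical theorem survives in full for every $\alpha\in(0,1]$. Put
$$
\kappa(x)=x^{\alpha-1}\quad(0<\alpha<1),\qquad \kappa(x)=\log(4/x)\quad(\alpha=1).
$$
A Borel set in $\T$ has \emph{$\alpha$-capacity zero} if it carries no probability measure $\nu$ of finite energy $\iint\kappa(|\xi-\eta|)\,d\nu\,d\nu$. A property holds \emph{quasi-everywhere} (q.e.) if it holds outside such a set. Boundary values always mean radial limits.

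\begin{theorem}\label{main}
Let $0<\alpha\le1$ and $f,g\in\Da$, with $f\not\equiv0$. Let $q_n\in\Pn$ minimize $\|q_nf-g\|$, and let $h$ be the orthogonal projection of $g$ onto $[f]$. Then
$$
q_n(\zeta)f(\zeta)\longrightarrow h(\zeta)\qquad\text{for quasi-every }\zeta\in\T .
$$
In particular, if $f$ is cyclic, then $Q_n\to1/f$ quasi-everywhere on $\T$.
\end{theorem}

The case $f=1$ is the theorem of Beurling and Salem--Zygmund, and the case $g=1$ concerns o.p.a. In general, the theorem says that every square-summable series in the system obtained by orthonormalizing $f,zf,z^2f,\dots$ converges q.e. No upper or lower bound on $|f|$ is assumed.

We deduce Theorem \ref{main} from a test for convergence at a single point. Let $m$ be normalized arc length on $\T$, and let $S_ja$ be the Taylor polynomial of $a$ of degree $j$, with $S_{-1}a=0$. Set
$$
d_j=(j+1)^\alpha-j^\alpha,\qquad \gamma(a)=\sum_{j=0}^\infty d_j\,|a-S_{j-1}a|^2\quad\text{on }\T .
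$$
Then $\int\gamma(a)\,dm=\|a\|^2$. For $\alpha=1$, the function $\gamma(a)-|a|^2$ is the local Dirichlet integral of Richter and Sundberg \cite{RS}.

\begin{definition}
A point $\zeta\in\T$ is \emph{regular} for $a\in\Da$ if $a$ has a finite radial limit at $\zeta$ and
$$
\int_\T\gamma(a)(\xi)\,\kappa(|\zeta-\xi|)\,dm(\xi)<\infty .
$$
\end{definition}

\begin{theorem}\label{pointwise}
In the setting of Theorem \ref{main}, suppose that $\zeta$ is regular for $f$ and $g$, and that $f(\zeta)\ne0$. Then $\zeta$ is regular for $h$, and $q_n(\zeta)\to h(\zeta)/f(\zeta)$.
\end{theorem}

Every point is regular for $g=1$, so for o.p.a.\ the test involves $f$ alone. The next result shows that the exceptional set in Theorem \ref{main} cannot be reduced, and that the integral condition in Theorem \ref{pointwise} cannot be dropped.

\begin{theorem}\label{divergence}
Let $0<\alpha\le1$ and let $E\subset\T$ be a non-empty closed set of $\alpha$-capacity zero. There is a cyclic function $f\in\Da$, with an absolutely convergent Taylor series and no zeros in $\overline\D$, whose o.p.a.\ diverge at every point of $E$.
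\end{theorem}

\begin{remark}
By Wiener's lemma, the Taylor series of $1/f$ converges uniformly for such an $f$. The divergence in Theorem \ref{divergence} is therefore a purely non-linear effect.
\end{remark}

The method also applies in $H^2$, where it yields a Dini test (Theorem \ref{dini}) and the following result. Let $\mu$ be a probability measure on $\T$ with infinite support. Its monic orthogonal polynomials $\Phi_n$, and their reversals $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$, satisfy
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n-\overline{c_n}\,\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-c_nz\Phi_n ,
\end{equation}
where the numbers $c_n\in\D$ are the Verblunsky coefficients of $\mu$.

\begin{theorem}\label{opuc}
Let $0<\beta\le1$ and suppose that $\sum n^\beta|c_n|^2<\infty$. Then $\Phi_n^*(\zeta)$ converges to a finite non-zero limit for all $\zeta\in\T$ outside a set of $\beta$-capacity zero. This set carries the singular part of $\mu$.
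\end{theorem}

Under the same hypothesis with $\beta<1$, Damanik, Guo and Ong \cite{DGO} proved that the polynomials are bounded outside a set of Hausdorff dimension at most $1-\beta$, which settled a conjecture of Simon. Earlier dimension bounds for Schr\"odinger operators are due to Remling \cite{Remling} and Christ and Kiselev \cite{CK}. Theorem \ref{opuc} replaces the dimension bound by the capacity condition of the linear theory.

The main obstacle in Theorem \ref{main} is that orthogonal polynomials in $\Da$ have no Szeg\H{o} recurrence or Christoffel--Darboux formula to work with. We use instead the invariance of $\Pn$ under the backward shift. It leads to an identity for the error $g-q_nf$ in which division by $f$ occurs only along one radius.

In Section \ref{sec:conv} we prove Theorems \ref{main} and \ref{pointwise}, assuming a radial estimate which is established in Section \ref{sec:radial}. Section \ref{sec:div} contains the proof of Theorem \ref{divergence}, and Section \ref{sec:hardy} treats the Hardy space. Some open questions are collected in Section \ref{sec:remarks}.

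\section{Convergence at regular points}\label{sec:conv}

In Sections \ref{sec:conv}--\ref{sec:div} we fix $\alpha\in(0,1]$. By rotation, it is enough to study the point $\zeta=1$. We write $\omega_j=(j+1)^\alpha$ and $\omega_{-1}=0$. The sequence $d_j=\omega_j-\omega_{j-1}$ is non-increasing and comparable to $(j+1)^{\alpha-1}$. The Poisson integral of $\Psi$ is denoted by $P[\Psi]$.

The backward shift $La=(a-a(0))/z$ is a contraction on $\Da$. For $0\le t<1$, put
\begin{gather*}
U_ta=(1-tL)^{-1}a=\frac{za(z)-ta(t)}{z-t},\\
L_ta=LU_ta=\frac{a(z)-a(t)}{z-t}=\sum_{j\ge0}(L^{j+1}a)(t)\,z^j .
\end{gather*}
On $\T$ we have $|L^ja|=|a-S_{j-1}a|$. Hence the sesquilinear form
$$
\gamma(a,b)=\sum_{j\ge0}d_j\,L^ja\;\overline{L^jb}
$$
satisfies $\gamma(a,a)=\gamma(a)$ and $|\gamma(a,b)|^2\le\gamma(a)\gamma(b)$. For $\Psi\ge0$, $0\le t<1$ and $0\le s\le1$, we define
$$
I_t(\Psi)=\int_\T\frac{\Psi(\xi)}{|1-t\xi|}\,dm(\xi),\qquad
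\|a\|_{(s)}^2=\int_\T\gamma(a)(\xi)\,\kappa(|1-s\xi|)\,dm(\xi).
$$
For $s<1$, the norm $\|\cdot\|_{(s)}$ is equivalent to the norm of $\Da$. If $|z|\le1$, then
\begin{equation}\label{geom}
\max\bigl(1-t,\tfrac12|1-z|\bigr)\le|1-tz|\le(1-t)+|1-z| .
\end{equation}
Consequently, for $u\le t$,
\begin{equation}\label{mono}
I_u(\Psi)\le2I_t(\Psi),\qquad \|a\|_{(u)}\le C\|a\|_{(t)},\qquad P[\Psi](t)\le2I_t(\Psi).
\end{equation}
Finally, let $\sigma$ be the probability measure on $(0,1)$ with density proportional to $(\log\frac1t)^{\alpha-1}$. Its moments are $\int t^j\,d\sigma=1/\omega_j$, so the reproducing kernel of $\Da$ is $k(z\bar w)$, where
$$
k(z)=\sum_{j\ge0}\frac{z^j}{\omega_j}=\int_0^1\frac{d\sigma(t)}{1-tz}.
$$

\begin{lemma}\label{energy}
Let $a,b\in\Da$ and $0\le s,t<1$. With constants depending only on $\alpha$:
\begin{itemize}
\item[(a)] $\displaystyle\langle a,U_tb\rangle=\int_\T\frac{\gamma(a,b)(\xi)}{1-t\xi}\,dm(\xi)$.
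\item[(b)] $\displaystyle\int_0^1 I_{su}(\gamma(a))\,d\sigma(u)\le C\|a\|_{(s)}^2\le C'\re\int_0^1\langle a,U_{su}a\rangle\,d\sigma(u)$. The first inequality also holds for $s=1$.
\item[(c)] $\displaystyle\sum_{j\ge0}d_j|L^ja(t)|^2\le P[\gamma(a)](t)\le C(1-t)^{-\alpha}\|a\|_{(t)}^2$.
\item[(d)] $P[|a|^2](t)\le|a(t)|^2+C\|a\|_{(t)}^2$. If $1$ is regular for $a$, then $P[|a|^2](t)\to|a(1)|^2$ as $t\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\omega_k=\sum_{j\le k}d_j$, we have $\langle a,b\rangle=\sum_jd_j\langle L^ja,L^jb\rangle_{H^2}$. As $L$ is the adjoint of multiplication by $z$ in $H^2$, it follows that $\langle a,L^ib\rangle=\int\xi^i\gamma(a,b)\,dm$. Multiply by $t^i$ and sum over $i$.

(b) By (a), it suffices to show that for $|z|\le1$,
\begin{equation}\label{sector}
\int_0^1\frac{d\sigma(t)}{|1-tz|}\le C\kappa(|1-z|)\le C'\re k(z).
\end{equation}
Write $x=|1-z|$ and $\delta=1-t$. The density of $\sigma$ is at most $C\delta^{\alpha-1}$, and is comparable to $\delta^{\alpha-1}$ for $\delta\le1/2$. By \eqref{geom}, the left side of \eqref{sector} is at most
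$$
C\int_0^1\frac{\delta^{\alpha-1}\,d\delta}{\max(\delta,x/2)}\le C\kappa(x).
$$
Also, $\re(1-tz)\ge\delta$, so $\re\,(1-tz)^{-1}\ge\delta/(\delta+x)^2$. Therefore
$$
C\re k(z)\ge\int_{x/8}^{1/2}\delta^{\alpha-2}\,d\delta\ge C^{-1}\kappa(x).
$$

(c) and (d) The identity $P[|a-a(t)|^2](t)=(1-t^2)\|L_ta\|^2_{H^2}$ can be written as
\begin{equation}\label{garsia}
P[|a|^2](t)=|a(t)|^2+(1-t^2)\sum_{i\ge1}|L^ia(t)|^2 .
\end{equation}
Apply it to each $L^ja$, multiply by $d_j$ and sum. This gives
$$
P[\gamma(a)](t)=\sum_{i\ge0}\bigl(d_i+(1-t^2)\,\omega_{i-1}\bigr)|L^ia(t)|^2 ,
$$
which proves the first inequality in (c). The coefficient in brackets is at least $C^{-1}\delta^{1-\alpha}$: use the first summand if $i\le1/\delta$ and the second otherwise. Comparing with \eqref{garsia}, we get
$$
0\le P[|a|^2](t)-|a(t)|^2\le C\delta^\alpha P[\gamma(a)](t).
$$
The Poisson kernel at $t$, multiplied by $\delta^\alpha$, is at most $2|1-t\xi|^{\alpha-1}\le C\kappa(|1-t\xi|)$. This proves the remaining inequalities. The same product is at most $C\kappa(|1-\xi|)$ and tends to $0$ for $\xi\ne1$ as $t\to1$. The last assertion follows by dominated convergence.
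\end{proof}

Part (b) is a concrete form of the fact that fractional powers of an accretive operator, here $1-L$, are sectorial; compare Kato \cite{Kato}. We will combine it with the following identity.

\begin{lemma}\label{key}
Let $q\in\Pn$, and suppose that $R=g-qf$ is orthogonal to $f\Pn$. Then for $0\le t<1$,
$$
\langle R,U_tR\rangle=\langle R,U_tg\rangle-\overline{q(t)}\,\langle R,U_tf\rangle .
$$
\end{lemma}

\begin{proof}
The function
$$
U_t(qf)-q(t)U_tf=zf(z)\,\frac{q(z)-q(t)}{z-t}
$$
lies in $f\Pn$, so it is orthogonal to $R$. Now substitute $qf=g-R$.
\end{proof}

To pass from the radius to the circle, we use a device of M\'at\'e and Nevai \cite{MN}.

\begin{lemma}\label{reflect}
If $f\in H^2$, $p\in\Pn$, $n\ge1$ and $1-1/n\le s<1$, then
$$
|p(1)|\,|f(s)|\le2\,P[|pf|^2](s)^{1/2}.
$$
\end{lemma}

\begin{proof}
On $\T$ we can write $|p(\xi)|=A\prod|1-b_i\xi|$, with at most $n$ factors and $|b_i|\le1$. Since $|1-b_i|\le\frac2{1+s}|1-b_is|$ and $(\frac2{1+s})^n\le2$, we have $|p(1)|\le2\exp P[\log|p|](s)$. Multiply this by $|f(s)|\le\exp P[\log|f|](s)$ and apply Jensen's inequality.
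\end{proof}

The last ingredient is the radial estimate, which is proved in Section \ref{sec:radial}.

\begin{proposition}\label{radial}
Suppose that $1$ is regular for $f$ and $f(1)\ne0$. Let $R\in\Da$.
\begin{itemize}
\item[(a)] If $R\perp f\Pn$, $n\ge1$ and $s=1-1/n$, then $|R(\tau)|\le C\|R\|_{(s)}$ for $0\le\tau\le s$. The constant depends only on $f$ and $\alpha$.
\item[(b)] If $R\perp[f]$ and $\|R\|_{(1)}<\infty$, then $R$ has a finite radial limit at $1$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Constants may depend on $f$ and $\alpha$, but not on $n$ or $g$. Put
$$
R_n=g-q_nf,\qquad s_n=1-1/n,\qquad X_n=\|R_n\|_{(s_n)},\qquad M=\|g\|+\sup_{0\le t<1}|g(t)| .
$$

\emph{Step 1: an a priori inequality.} For each $\rho<1$, we have
\begin{equation}\label{inside}
\max_{|z|\le\rho}|q_n(z)|\le C_\rho\|q_nf\|\le C_\rho\|g\| .
\end{equation}
This follows from the maximum principle on a larger circle which avoids the zeros of $f$. Near the end of the radius, $|f|$ is bounded below and $q_n=(g-R_n)/f$. Hence \eqref{inside} and Proposition \ref{radial}(a) give
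\begin{equation}\label{qbound}
\max_{0\le u\le s_n}|q_n(u)|\le C(M+X_n).
\end{equation}

Apply Lemma \ref{key} at the point $s_nt$, integrate against $d\sigma(t)$ and take real parts. By Lemma \ref{energy}(a),(b) and the Cauchy--Schwarz inequality,
$$
X_n^2\le C\int_0^1I_{s_nt}(\gamma(R_n))^{1/2}\Bigl(I_{s_nt}(\gamma(g))^{1/2}+|q_n(s_nt)|\,I_{s_nt}(\gamma(f))^{1/2}\Bigr)d\sigma(t).
$$
We split the integral at $t=\rho$. For $t\le\rho$ we have $I_{s_nt}(\gamma(a))\le\|a\|^2/(1-\rho)$ for every $a$. So by \eqref{inside}, this part is at most $C_\rho\|R_n\|\,\|g\|$. For the other part, set
$$
\varepsilon_a(\rho)=\biggl(\int_\rho^1I_t(\gamma(a))\,d\sigma(t)\biggr)^{1/2}.
$$
By Lemma \ref{energy}(b) and regularity, $\varepsilon_f(\rho)$ and $\varepsilon_g(\rho)$ tend to $0$ as $\rho\to1$. Using the Cauchy--Schwarz inequality in $t$, together with \eqref{mono} and \eqref{qbound}, we obtain
$$
X_n^2\le C_\rho\|R_n\|\,\|g\|+CX_n\bigl(\varepsilon_g(\rho)+(M+X_n)\,\varepsilon_f(\rho)\bigr),
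$$
where $C$ does not depend on $\rho$. Since $X_n$ is finite, we may absorb the terms containing it once $C\varepsilon_f(\rho)\le1/2$. Thus, for all $\rho$ close to $1$ and all $n\ge1$,
\begin{equation}\label{apriori}
X_n^2\le C_\rho\|R_n\|\,\|g\|+C\bigl(\varepsilon_g(\rho)+M\varepsilon_f(\rho)\bigr)^2 .
\end{equation}

\emph{Step 2: the point $1$ is regular for $h$.} As $\|R_n\|\le\|g\|$, the sequence $X_n$ is bounded by \eqref{apriori}. Fix $\tau<1$. For large $n$ we have $\|R_n\|_{(\tau)}\le CX_n$, and $R_n\to g-h$ in $\Da$. Hence $\|g-h\|_{(\tau)}$ is bounded independently of $\tau$, and $\|g-h\|_{(1)}<\infty$ by Fatou's lemma. Since $g-h\perp[f]$, Proposition \ref{radial}(b) shows that $1$ is regular for $g-h$. It is therefore regular for $h$.

\emph{Step 3: convergence.} Replacing $g$ by $h$ does not change $q_n$. By Step 2, we may thus assume that $g=h$, so that $\|R_n\|\to0$. Letting $n\to\infty$ and then $\rho\to1$ in \eqref{apriori}, we find that $X_n\to0$. By Proposition \ref{radial}(a) and Lemma \ref{energy}(d),
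$$
P[|R_n|^2](s_n)\le CX_n^2\to0 .
$$
Let $\lambda=h(1)/f(1)$. The point $1$ is regular for $h-\lambda f$, which vanishes there. So $P[|h-\lambda f|^2](s_n)\to0$, again by Lemma \ref{energy}(d). Since
$$
(q_n-\lambda)f=(h-\lambda f)-R_n,
$$
Lemma \ref{reflect} gives $|q_n(1)-\lambda|\,|f(s_n)|\to0$. Hence $q_n(1)\to\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use three standard facts, see \cite{KS,EFKM}. Functions in $\Da$ have finite radial limits q.e. The potential of a finite measure is finite q.e. A norm convergent sequence in $\Da$ has a subsequence whose boundary values converge q.e.\ to those of the limit.

By the first two facts, quasi-every point is regular for both $f$ and $g$. Theorem \ref{pointwise} then gives the conclusion q.e.\ on $\{f\ne0\}$. On $\{f=0\}$, all the functions $q_nf$ vanish, and by the third fact $h$ vanishes q.e.\ on this set. If $f$ is cyclic and $g=1$, then $h=1$, and so $f\ne0$ q.e.
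\end{proof}

The proof also gives a localization principle.

\begin{corollary}\label{local}
Let $f\in\Da$ be cyclic and let $F\subset\T$ be compact. Suppose that $f$ satisfies a H\"older condition of order $\eta>\alpha/2$ in a neighbourhood of $F$ relative to $\overline\D$, and has no zeros on $F$. Then $Q_n\to1/f$ uniformly on $F$.
\end{corollary}

\begin{proof}
For almost every $\xi\in\T$, the Taylor coefficients of the function $z\mapsto(f(\xi)-f(z))/(\xi-z)$ are the numbers $L^{j+1}f(\xi)$. Hence, if $\alpha<1$,
$$
\gamma(f)(\xi)\le|f(\xi)|^2+C\int_\D\Bigl|\frac{f(\xi)-f(z)}{\xi-z}\Bigr|^2\frac{dA(z)}{(1-|z|)^\alpha},
$$
where $A$ is area measure. For $\alpha=1$, the same holds with the integral taken over $\T$ against $m$. It follows that $\gamma(f)$ is essentially bounded near $F$. Therefore $\varepsilon_f(\rho)\to0$ uniformly for $\zeta\in F$. The constant in Proposition \ref{radial}(a) is uniform as well, by the remark at the end of Section \ref{sec:radial}. So Steps 1 and 3 above, with $g=h=1$, hold uniformly on $F$.
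\end{proof}

For example, polynomials without zeros in $\D$ are cyclic \cite{BS}. The corollary applies to them whatever the multiplicities of their zeros on $\T$.

\section{The radial estimate}\label{sec:radial}

It remains to prove Proposition \ref{radial}. We will test the orthogonality relation against truncated Cauchy kernels. For $y=\sum y_jz^j$, write
$$
\|y\|_*^2=\sum_{j\ge0}d_{j+1}|y_j|^2 .
$$
Since $d_j$ is non-increasing, multiplication by $z$ is a contraction in this norm.

\begin{lemma}\label{cauchy}
If $a,b\in\Da$, $0\le t<1$ and $y=b/(1-tz)$, then
$$
|\langle a,y\rangle|\le I_t\bigl(\gamma(a)^{1/2}\gamma(b)^{1/2}\bigr)+P[\gamma(a)](t)^{1/2}\,\|y\|_* .
$$
\end{lemma}

\begin{proof}
From $y=b+tzy$ we get $L^jy=(L^jb+ty_{j-1})/(1-tz)$ for all $j\ge0$, where $y_{-1}=0$. Therefore
$$
\langle a,y\rangle=\sum_{j\ge0}d_j\langle L^ja,L^jy\rangle_{H^2}
=\int_\T\frac{\gamma(a,b)}{1-t\bar\xi}\,dm+t\sum_{j\ge1}d_j\,L^ja(t)\,\overline{y_{j-1}} .
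$$
Apply the Cauchy--Schwarz inequality and Lemma \ref{energy}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
Let $R=\sum r_jz^j$ be orthogonal to $f\Pn$, and let $s=1-1/n$. Define
$$
N(t)=\Bigl\langle R,\frac1{1-tz}\Bigr\rangle=\sum_{j\ge0}\omega_jr_jt^j .
$$
By the formula for the moments of $\sigma$,
\begin{equation}\label{recover}
R(\tau)=\int_0^1N(t\tau)\,d\sigma(t),\qquad 0\le\tau<1 .
\end{equation}

We claim that for $0\le t\le s$,
\begin{equation}\label{claim}
|N(t)|\le C\,I_t(\gamma(R))^{1/2}\,I_t(1+\gamma(f))^{1/2}+Cn^\alpha t^n\|R\|_{(s)} .
\end{equation}
Choose $t_0<1$ such that $|f|\ge|f(1)|/2$ on $[t_0,1)$. For $t<t_0$ the claim is clear, because $|N(t)|\le C\|R\|$ and $I_t(\Psi)\ge\frac12\int\Psi\,dm$. Let $t_0\le t\le s$, and put $\delta=1-t\ge1/n$. Since $(1-(tz)^{n+1})/(1-tz)\in\Pn$, orthogonality gives
\begin{equation}\label{split}
\overline{f(t)}\,N(t)=-\Bigl\langle R,\frac{f-f(t)}{1-tz}\Bigr\rangle+t^{n+1}\Bigl\langle R,\frac{z^{n+1}f}{1-tz}\Bigr\rangle .
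\end{equation}
We estimate both terms by Lemma \ref{cauchy}.

For the first term, take $b=f-f(t)$. As $f$ is bounded on $[0,1)$, we have $\gamma(b)\le C(1+\gamma(f))$. Moreover,
$$
y=\frac{z-t}{1-tz}\,L_tf ,
$$
and the moduli of the Taylor coefficients of $(z-t)/(1-tz)$ sum to at most $3$. So by Lemma \ref{energy}(c),
$$
\|y\|_*\le3\|L_tf\|_*\le3P[\gamma(f)](t)^{1/2}.
$$
In view of \eqref{mono}, the first term in \eqref{split} is bounded by the first term in \eqref{claim}.

For the second term, take $b=z^{n+1}f$. Since $d_j$ is non-increasing,
$$
\gamma(b)\le\gamma(f)+\omega_{n+1}|f|^2 .
$$
The contribution of $\gamma(f)$ is again bounded by the first term in \eqref{claim}. By Lemma \ref{energy}(d), $P[|f|^2]$ is bounded on $[0,1)$. Hence the integral of $|f|^2$ over any arc of length $x$ centred at $1$ is at most $Cx$. Summing over dyadic arcs, we get
$$
\int_\T\frac{|f|^2\,dm}{|1-t\xi|^{1+\alpha}}\le C\delta^{-\alpha}\le Cn^\alpha .
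$$
Also, $|1-t\xi|^{\alpha-1}\le C\kappa(|1-s\xi|)$ by \eqref{geom}. Therefore
\begin{align*}
I_t\bigl(\gamma(R)^{1/2}\omega_{n+1}^{1/2}|f|\bigr)
&\le Cn^{\alpha/2}\biggl(\int_\T\frac{\gamma(R)\,dm}{|1-t\xi|^{1-\alpha}}\biggr)^{1/2}\biggl(\int_\T\frac{|f|^2\,dm}{|1-t\xi|^{1+\alpha}}\biggr)^{1/2}\\
&\le Cn^\alpha\|R\|_{(s)} .
\end{align*}
Finally, Lemma \ref{energy}(c) gives $P[\gamma(R)](t)\le Cn^\alpha\|R\|_{(s)}^2$, while
$$
\Bigl\|\frac{z^{n+1}f}{1-tz}\Bigr\|_*^2\le d_{n+2}\,\frac{P[|f|^2](t)}{1-t^2}\le\frac{Cn^{\alpha-1}}{\delta}\le Cn^\alpha .
$$
These bounds, multiplied by the factor $t^{n+1}$ in \eqref{split}, prove \eqref{claim}.

(a) Let $\tau\le s$, and insert \eqref{claim} into \eqref{recover}. By \eqref{mono}, Lemma \ref{energy}(b) and the Cauchy--Schwarz inequality, the first term contributes at most
$$
C\|R\|_{(s)}\bigl(1+\|f\|_{(1)}\bigr).
$$
The second contributes at most $C\|R\|_{(s)}$, since $n^\alpha\int t^n\,d\sigma\le1$.

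(b) Now \eqref{claim} holds for every $n$, and $\|R\|_{(s)}\le C\|R\|_{(1)}$. Letting $n\to\infty$ removes its last term. By \eqref{mono}, for all $\tau<1$,
$$
|N(t\tau)|\le C\,I_t(\gamma(R))^{1/2}\,I_t(1+\gamma(f))^{1/2}.
$$
The right side is $\sigma$-integrable by Lemma \ref{energy}(b). Dominated convergence in \eqref{recover} shows that $R(\tau)$ has a finite limit as $\tau\to1$.
\end{proof}

\begin{remark}
The constant in (a) depends on $f$ only through $t_0$, a lower bound for $|f(1)|$, and upper bounds for $\|f\|_{(1)}$ and $\sup_{[0,1)}|f|$.
\end{remark}

\section{Divergence on sets of capacity zero}\label{sec:div}

As in \cite{BIMS}, we use simultaneous approximation and the Baire category theorem. The new point is that a perturbation of $f$ of very high frequency is uniformly small, yet adds a penalty term of our choice to the least squares problem.

The following lemma is a standard consequence of capacity zero. For $\alpha=1$, compare \cite[Section 4]{BIMS}.

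\begin{lemma}\label{simul}
Let $E\subset\T$ be a non-empty closed set of $\alpha$-capacity zero, and let $f_0$ be a polynomial without zeros in $\overline\D$. There are polynomials $p_i$ such that $\|1-p_if_0\|\to0$ and $p_i\to0$ uniformly on $E$.
\end{lemma}

\begin{proof}
For $r<1$, let $\nu_r$ minimize
$$
\iint\re k(r\xi\bar\eta)\,d\nu(\xi)\,d\nu(\eta)=\sum_{j\ge0}\frac{r^j|\hat\nu(j)|^2}{\omega_j}
$$
over probability measures $\nu$ on $E$, and let $e_r$ be the minimum. Then $e_r\to\infty$ as $r\to1$. Otherwise, by \eqref{sector}, a weak-$*$ limit of the measures $\nu_r$ would have finite energy.

Varying $\nu_r$ towards a point mass shows that $\int\re k(r\xi\bar\eta)\,d\nu_r(\eta)\ge e_r$ for all $\xi\in E$. The function
$$
u(z)=e_r^{-3/4}\int k(rz\bar\eta)\,d\nu_r(\eta)
$$
is holomorphic near $\overline\D$ and has positive real part there. It satisfies $\re u\ge e_r^{1/4}$ on $E$ and $\|u\|^2\le e_r^{-1/2}$. Since $\|a\|^2$ is comparable to $|a(0)|^2+\int_\D|a'|^2(1-|z|)^{1-\alpha}\,dA$, we have $\|1-e^{-u}\|\le C\|u\|$. It remains to take Taylor polynomials of $e^{-u}/f_0$ of high degree and let $r\to1$.
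\end{proof}

\begin{proof}[Proof of Theorem \ref{divergence}]
Let $\mathcal X$ be the Banach space of functions in $\Da$ with summable Taylor coefficients, normed by $\|f\|+\|f\|_{\ell^1}$. Polynomials are dense in $\mathcal X$. Consider the open set $O=\{f\in\mathcal X:\|f-1\|_{\ell^1}<1/2\}$ and, for $l\ge1$, its subsets
\begin{align*}
A_l&=\bigl\{f\in O:\ \max\nolimits_\T|Q_nf-1|<1/l\ \text{ for some }n\ge l\bigr\},\\
B_l&=\bigl\{f\in O:\ \max\nolimits_E|Q_n|<1/l\ \text{ for some }n\ge l\bigr\}.
\end{align*}
The coefficients of $Q_n$ solve a linear system with invertible matrix $(\langle z^if,z^jf\rangle)_{i,j\le n}$ and right side $(\overline{f(0)},0,\dots,0)$. Thus $Q_n$ depends continuously on $f$, and the sets $A_l$ and $B_l$ are open. By Corollary \ref{local}, $A_l$ contains every polynomial in $O$, so it is dense in $O$.

To show that $B_l$ is dense, fix a polynomial $f_0\in O$ and $\varepsilon>0$. For $q\in\Pn$ and a positive measure $\nu$ on $E$ of mass $\varepsilon$, put
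$$
F(q,\nu)=\|1-qf_0\|^2+\int_E|q|^2\,d\nu .
$$
By Lemma \ref{simul}, we can fix $n\ge l$ such that
$$
\min_q\max_\nu F(q,\nu)=\min_q\Bigl(\|1-qf_0\|^2+\varepsilon\max_E|q|^2\Bigr)<\frac{\varepsilon}{l^2}.
$$
The function $F$ is continuous, strictly convex in $q$ and affine in $\nu$. All minimizers in $q$ lie in the compact convex set $\{\|1-qf_0\|\le1\}$. By the minimax theorem, $F$ has a saddle point $(q_*,\nu_*)$. Then $q_*$ is the unique minimizer of $F(\cdot,\nu_*)$, and $\max_E|q_*|<1/l$.

By the Fej\'er--Riesz theorem, each Fej\'er mean of $\nu_*$ equals $|\psi|^2$ on $\T$ for some polynomial $\psi$ with $\|\psi\|^2_{H^2}=\varepsilon$. Let
$$
f=f_0+K^{-\alpha/2}z^K\psi .
$$
As $K\to\infty$, we have $\|f-f_0\|_{\ell^1}\to0$ and $\|f-f_0\|^2\to\varepsilon$. Moreover, $f(0)=f_0(0)$, and for $i,j\le n$,
$$
\langle z^if,z^jf\rangle\longrightarrow\langle z^if_0,z^jf_0\rangle+\int_\T\xi^{i-j}|\psi|^2\,dm .
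$$
Take a Fej\'er mean of high order, and then $K$ large. The linear system for the o.p.a.\ of $1/f$ of order $n$ is then as close as we wish to the linear system for $q_*$. Hence $f\in B_l$, and its distance from $f_0$ in $\mathcal X$ is less than $2\sqrt\varepsilon$. This proves that $B_l$ is dense in $O$.

By Baire's theorem, some $f\in O$ belongs to all the sets $A_l$ and $B_l$. One subsequence of its o.p.a.\ tends to $1/f$ uniformly on $\T$, and another tends to $0$ uniformly on $E$. So the o.p.a.\ diverge at each point of $E$. The first subsequence also shows that the projection of $1$ onto $[f]$ is $1$. Thus $f$ is cyclic.
\end{proof}

\section{Convergence in the Hardy space}\label{sec:hardy}

In this section, norms, inner products and o.p.a.\ are those of $H^2$. Lemma \ref{energy}(a) and Lemma \ref{key} remain valid, with $\gamma(a,b)=a\bar b$. We consider only outer functions, since an inner factor merely multiplies the o.p.a.\ by a constant \cite[Proposition 2.2]{BIMS}. For $a\in H^2$, put
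$$
G_a(z)=P[|a-a(z)|^2](z)^{1/2}=\bigl(P[|a|^2](z)-|a(z)|^2\bigr)^{1/2}.
$$
For an outer function $f$ and a point $\zeta\in\T$, put
$$
\theta(t)=\frac{G_f(t\zeta)}{|f(t\zeta)|},\qquad J(t)=\int_0^t\frac{\theta(u)}{1-u^2}\,du .
$$
The quantity $\log(1+\theta^2)$ is the entropy function of Bessonov and Denisov \cite{BD}.

\begin{theorem}\label{dini}
Let $f\in H^2$ be outer.
\begin{itemize}
\item[(a)] If $J(1)<\infty$, then $f$ has a finite non-zero radial limit at $\zeta$, and $Q_n(\zeta)\to1/f(\zeta)$.
\item[(b)] If $f\in\mathcal D_\beta$ with $0<\beta\le1$, then $Q_n\to1/f$ on $\{f\ne0\}$ outside a set of $\beta$-capacity zero.
\end{itemize}
\end{theorem}

Convergence under a Dini condition on a whole arc is due to Badkov \cite{Badkov}. The condition in (a) concerns a single point. Both Theorem \ref{dini} and Theorem \ref{opuc} rest on the next two lemmas.

\begin{lemma}\label{hardykey}
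Let $R=1-Q_nf$ and $\Pi(t)=P[|R|^2](t\zeta)^{1/2}$. For $0\le u\le t<1$,
\begin{gather}
\bigl|\log\bigl(f(t\zeta)/f(u\zeta)\bigr)\bigr|\le J(t)-J(u),\label{logf}\\
\Pi(t)^2\le\|R\|^2+2e^{J(t)}\bigl(1+\Pi(t)\bigr)\int_0^t\Pi\,dJ .\label{gronwall}
\end{gather}
If $n\le N$, $N\ge1$ and $1-1/N\le s<1$, then
\begin{equation}\label{endpoint}
|Q_n(\zeta)f(s\zeta)-1|\le2\bigl(\Pi(s)+\theta(s)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=1$. Since $f'(t)=(L_tf)(t)$ and $G_f(t)^2=(1-t^2)\|L_tf\|^2$, we have $(1-t^2)|f'(t)|\le G_f(t)$. This gives \eqref{logf}.

Next, $2\re\langle R,U_tR\rangle=\|R\|^2+\Pi(t)^2$, while $\langle R,U_t1\rangle=\langle R,1\rangle=\|R\|^2$. So by Lemma \ref{key},
$$
\Pi(t)^2\le\|R\|^2+2|Q_n(t)|\,|\langle R,U_tf\rangle| .
$$
Here $|Q_n(t)|\le(1+\Pi(t))/|f(t)|$. The function $u\mapsto\langle R,U_uf\rangle$ vanishes at $u=0$, because $R\perp f$. Its derivative is
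$$
\int_\T\frac{\xi R\bar f}{(1-u\xi)^2}\,dm=\int_\T\frac{\xi R\,\overline{(f-f(u))}}{(1-u\xi)^2}\,dm ,
$$
which has modulus at most $\Pi(u)G_f(u)/(1-u^2)$. Integrating, and using \eqref{logf} to bound $|f(u)/f(t)|$, we obtain \eqref{gronwall}.

Finally, \eqref{endpoint} is Lemma \ref{reflect} for $p=Q_n-1/f(s)$, since $pf=(1-f/f(s))-R$.
\end{proof}

\begin{lemma}\label{capacity}
Let $0<\beta\le1$ and $\rho_j=1-2^{-j}$. Suppose that $W_l\ge0$ and $\sum_l2^{l\beta}\|W_l\|_{L^1}<\infty$. Set
$$
\eta_l(\zeta)=\sum_{j=0}^{l+2}P[W_l](\rho_j\zeta)^{1/2}.
$$
Then $\sum_l\eta_l(\zeta)<\infty$ outside a set of $\beta$-capacity zero.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure of finite energy. By \eqref{sector}, this means that $\sum_{i\in\mathbb Z}|\hat\nu(i)|^2(1+|i|)^{-\beta}<\infty$. Hence the sequence
$$
x_j=2^{-j\beta/2}\,\|P[\nu](\rho_j\,\cdot)\|_{L^2}
$$
is square-summable. So is $y_l=2^{l\beta/2}\|W_l\|_{L^1}^{1/2}$.

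By Harnack's inequality, $P[W_l](\rho_j\zeta)$ changes by a bounded factor when $\zeta$ moves by at most $2^{-j}$. Therefore
\begin{align*}
\int P[W_l](\rho_j\zeta)^{1/2}\,d\nu(\zeta)&\le C\int_\T P[W_l](\rho_j\xi)^{1/2}\,P[\nu](\rho_j\xi)\,dm(\xi)\\
&\le C\,2^{-(l-j)\beta/2}x_jy_l .
\end{align*}
The sum of the right side over $j\le l+2$ is finite by Young's inequality. Thus $\sum_l\eta_l<\infty$ almost everywhere with respect to every such $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
(a) The radial limit exists and is non-zero by \eqref{logf}. Given $0<\varepsilon<1/2$, choose $\rho$ with $2e^{J(1)}(J(1)-J(\rho))\le\varepsilon$. On $[0,\rho]$ we have $\Pi\le C_\rho\|R\|$. So by \eqref{gronwall}, for every $s<1$ the number $M=\max_{[0,s]}\Pi$ satisfies
$$
M^2\le\|R\|^2+(1+M)\bigl(C_\rho\|R\|+\varepsilon M\bigr).
$$
As $f$ is outer, $\|R\|\to0$ when $n\to\infty$. Since $\varepsilon$ is arbitrary, it follows that $\sup_{[0,1)}\Pi\to0$. In \eqref{endpoint}, let $s\to1$ along a sequence on which $\theta(s)\to0$. This gives $|Q_n(\zeta)f(\zeta)-1|\le2\sup\Pi\to0$.

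(b) Write $f=f(0)+\sum_{l\ge0}f_l$, where $f_l$ consists of the terms of $f$ with degrees in $[2^l,2^{l+1})$. Then $G_f\le\sum_lG_{f_l}$. On polynomials of degree less than $2^{l+1}$, the operator $L_r$ has norm at most $2^{l+1}$. We also have $L_t=(1-(t-r)L_r)^{-1}L_r$. Taking $r=\rho_{l+2}\le t<1$, we find that $\|L_tf_l\|\le2\|L_rf_l\|$. After a rotation, this says that
$$
G_{f_l}(t\zeta)^2\le4\,\frac{1-t^2}{1-r^2}\,G_{f_l}(r\zeta)^2 .
$$
For $t\le r$ we use $G_{f_l}^2\le P[|f_l|^2]$ and Harnack's inequality. Altogether,
$$
\int_0^1\frac{G_{f_l}(t\zeta)}{1-t}\,dt\le C\eta_l(\zeta),\qquad\text{where }W_l=|f_l|^2 .
$$
By Lemma \ref{capacity}, $\int_0^1G_f(t\zeta)(1-t)^{-1}dt$ is finite outside a set of $\beta$-capacity zero. If it is finite and $f(\zeta)\neq0$, then $J(1)<\infty$, and (a) applies.
\end{proof}

For Theorem \ref{opuc}, we need the following facts from \cite[Chapters 1--3]{Simon}. A sequence $(b_j)$ in $\D$ with finitely many non-zero terms is the Verblunsky sequence of a measure $w\,dm$ with smooth positive density. If $S$ is the Schur function with parameters $(b_j)$, then $|S|<1$ on $\overline\D$ and
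$$
P[w](z)=\frac{1-|zS(z)|^2}{|1-zS(z)|^2},\qquad \int_\T\log(1-|S|^2)\,dm=\sum_j\log(1-|b_j|^2).
$$
Multiplying every $b_j$ by $\lambda\in\T$ replaces $S$ by $\lambda S$. Finally, if the Verblunsky coefficients of $\mu$ are square-summable, then $\Phi_n^*\to0$ in $L^2$ of the singular part of $\mu$.

\begin{proof}[Proof of Theorem \ref{opuc}]
For $N=2^l$, let $S_l$ be the Schur function with parameters $(c_N,\dots,c_{2N-1},0,0,\dots)$, and let $W_l=-\log(1-|S_l|^2)$ on $\T$. Then
$$
\|W_l\|_{L^1}\le C\sum_{N\le j<2N}|c_j|^2 ,
$$
so Lemma \ref{capacity} applies. Fix $\zeta$ with $\sum_l\eta_l(\zeta)<\infty$. The polynomials $\Phi_n^*$ have no zeros on $\T$. Hence it suffices to prove that for all large $l$,
\begin{equation}\label{block}
\max_{0\le n\le N}\biggl|\frac{\Phi^*_{N+n}(\zeta)}{\Phi_N^*(\zeta)}-1\biggr|\le C\eta_l(\zeta).
\end{equation}

Let $\lambda=\Phi_N(\zeta)/\Phi_N^*(\zeta)\in\T$. Let $w\,dm$ be the measure with Schur function $\lambda S_l$, and let $\Psi_n$ be its monic orthogonal polynomials. By \eqref{szego}, the pair
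$$
\bigl(\Phi_{N+n}(\zeta)/\Phi_N(\zeta),\ \Phi^*_{N+n}(\zeta)/\Phi^*_N(\zeta)\bigr)
$$
satisfies the Szeg\H{o} recurrence with coefficients $\lambda c_{N+n}$ and initial value $(1,1)$. So the quotient in \eqref{block} equals $\Psi_n^*(\zeta)$.

Let $f$ be an outer function with $|f|^2=w$ on $\T$. Since $w=e^{-W_l}|1-\lambda zS_l|^{-2}$ on $\T$, we have $|f|^2=e^{-P[W_l]}|1-\lambda zS_l|^{-2}$ in $\D$. Consequently,
$$
1+\theta(t)^2=\frac{P[w](t\zeta)}{|f(t\zeta)|^2}\le\exp P[W_l](t\zeta).
$$
Put $s=1-1/N$. For large $l$, the number $\eta_l=\eta_l(\zeta)$ is small, and Harnack's inequality gives
$$
\theta(0)+\theta(s)+J(s)\le C\eta_l .
$$
Let $Q_n$, $n\le N$, be the o.p.a.\ of $1/f$, and let $R=1-Q_nf$. Then $\|R\|\le\|1-f/f(0)\|=\theta(0)$. By \eqref{gronwall}, the number $M=\max_{[0,s]}\Pi$ satisfies $M^2\le C\eta_l^2+C\eta_l(1+M)M$. Thus $M\le C\eta_l$, and \eqref{endpoint} yields
$$
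|Q_n(\zeta)f(s\zeta)-1|\le C\eta_l .
$$

The polynomial $Q_n$ is orthogonal to $z,\dots,z^n$ in $L^2(w\,dm)$, so $Q_n=Q_n(0)\Psi_n^*$. Also, $Q_n(0)f(0)=1-\langle R,1\rangle=1-\|R\|^2$. Together with \eqref{logf}, this gives
$$
\Psi_n^*(\zeta)=\frac{Q_n(\zeta)f(s\zeta)}{1-\|R\|^2}\cdot\frac{f(0)}{f(s\zeta)}=1+O(\eta_l),
$$
which is \eqref{block}.

Lastly, a subsequence of $\Phi_n^*$ tends to $0$ almost everywhere with respect to the singular part of $\mu$. That part is therefore carried by the exceptional set.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:remarks}

\begin{enumerate}
\item Inequality \eqref{apriori}, with Proposition \ref{radial} and Lemmas \ref{energy} and \ref{reflect}, gives the maximal estimate
$$
\sup_n|q_n(1)|\le C\Bigl(\|g\|_{(1)}+\sup_{0\le t<1}|g(t)|\Bigr)
$$
whenever $1$ is regular for $f$ and $f(1)\ne0$. The constant depends on $f$, and we have not determined its optimal size.

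\item The comparison \eqref{sector} between $|k|$ and $\re k$ fails at $\alpha=0$. Our proof therefore does not cover spaces whose weights $\omega_j$ grow more slowly than every power of $j$. In view of \cite{Den2}, it would be interesting to find the exact growth of $\omega_j$ which forces the o.p.a.\ of every function in the space to converge almost everywhere.

\item Lemma \ref{key} holds in any Hilbert space of holomorphic functions on which the operators involved are defined. Is there an analogue of Theorem \ref{main} for harmonically weighted Dirichlet spaces, under a suitable lower bound on the weight?

\item We do not know whether every closed set of $\beta$-capacity zero can occur inside the exceptional set of Theorem \ref{opuc} when $\beta<1$.
\end{enumerate}

\end{document}
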